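\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\tP}{\widetilde\Pi}
\newcommand{\tG}{\widetilde\Gamma}
\newcommand{\cJ}{\mathcal J}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[The center of a centrally extended preprojective algebra]
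{On the ring structure of the center of a centrally extended preprojective algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fix an ADE quiver $Q$, with vertex set $I$, Coxeter number $h$, and $N$ positive roots. For a regular weight $\mu$, Etingof and Rains \cite{ER} defined a finite dimensional graded algebra $A=A^\mu$. It is obtained from the path algebra of the doubled quiver by adjoining a central element $z$ of degree $2$ and imposing the relation $\sum_{a\in Q}[a,a^*]=z\sum_i\mu_ie_i$. The main theorem of Etingof, Latour and Rains \cite[Theorem 3.1]{ELR} concerns the center $Z$ and the trace space $A/[A,A]$, over $\CC$ and for $\mu$ generic or equal to $\rho$. It says that both have dimension $N$, and that the sizes of the Jordan blocks of $z$ on them are the exponents.

This theorem has recently been extended in connection with threefold flops. Karmazyn and Pan \cite{KP} identified the trace space of the universal deformed preprojective algebra over $\CC$ with the vector fields on the Cartan subalgebra modulo those tangent to the root hyperplanes. This removes the case analysis from \cite{ELR}. They also treated the corner algebra at one vertex, and Bi \cite{Bi} treated all corners. These results describe the center as a module over the ring of parameters. To our knowledge, its multiplication has been found only in examples.

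In this paper we determine $Z$ as an algebra and $A/[A,A]$ as a $Z$-module, for every regular $\mu$ and over every field. The extended quiver gives a polynomial $F(x_1,x_2,x_3;\lambda)$ with integer coefficients, which deforms the equation of the Kleinian singularity. Put $\lambda=z\mu$, and let $T$ be the quotient of the polynomial ring in $x_1,x_2,x_3,z$ by $F$ and the three derivatives $\partial F/\partial x_j$. It is a complete intersection of dimension $2N$. We show that the center and the trace space are its two halves:
$$
Z\cong T/T_{\ge 2h-2},\qquad A/[A,A]\cong T_{\ge 2h-2}.
$$
The pairing between them is the multiplication of $T$. The theorem of \cite{ELR} follows by taking Hilbert series. The algebra structure is a strictly finer invariant: already in type $D_4$ it varies continuously with $\mu$.

In fact, we work with the deformed preprojective algebra $\Pi=\Pi^\lambda$ over an arbitrary commutative ring $k$, assuming only that no root takes a zero divisor as its value on $\lambda$. We construct a square zero extension
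\begin{equation}\label{intro}
0\to \Pi/[\Pi,\Pi]\to T\to Z(\Pi)\to 0,\qquad e_i\mapsto \partial F/\partial\lambda_i .
\end{equation}
If the bad primes are invertible in $k$, it follows that $Z(\Pi)$ is the quotient of $k[x_1,x_2,x_3]$ by $F$ and all its derivatives in $x$ and $\lambda$. We also find the center of every corner $e\Pi e$. As an application, the center of the contraction algebra of a flopping curve is generated by three elements.

The proof uses matrix factorizations \cite{Ei} and the restriction of Hochschild cohomology to a corner, as in \cite{Bu}. Several earlier results are close in spirit. The sequence (\ref{intro}) is an algebraic relative of Friedman's comparison between deformations of a threefold singularity and of its small resolution \cite{Fr}. The interpretation of the $e_i$ as Kodaira--Spencer classes appears in \cite{KP}. The Milnor algebra is known to be recoverable from the category of matrix factorizations \cite{Dy}, and so from a contraction algebra with its $A_\infty$-structure \cite{HT}. Finally, over $\CC$, rings of the kind appearing in Theorem \ref{corner}(i) were studied in \cite{GMS}, as partial normalizations of Coxeter arrangements and without reference to preprojective algebras.

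\section{Preliminaries and first results}

\subsection{Notation}

Let $r=|I|$, let $\Phi\subset\ZZ^I$ be the set of positive roots, and let $m_1,\dots,m_r$ be the exponents, so that $\sum m_i=N=hr/2$. The \emph{bad primes} are $2$ in type $D$; $2,3$ in types $E_6,E_7$; and $2,3,5$ in type $E_8$.

Let $k$ be a commutative ring and $\lambda\in k^I$. Following \cite{CBH}, put
$$
\Pi=k\overline Q\Big/\Big(\sum_{a\in Q}[a,a^*]-\sum_{i\in I}\lambda_ie_i\Big),
$$
where $\overline Q$ is the doubled quiver. Let $Z$ be the center of $\Pi$. Write $\alpha(\lambda)=\sum\alpha_i\lambda_i$ and $\Delta=\prod_{\alpha\in\Phi}\alpha(\lambda)$. We call $\lambda$ \emph{regular} if $\Delta$ is not a zero divisor in $k$. \emph{Torsion} will always mean $\Delta$-power torsion.

Two regular cases carry a grading, in which arrows have degree $1$.
\begin{itemize}
\item The \emph{central extension}: $k=K[z]$ with $K$ a field, $\deg z=2$, and $\lambda=z\mu$ with $\mu\in K^I$ regular. Then $\Pi$ is the algebra $A=A^\mu$.
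\item The \emph{universal case}: $k=S:=\ZZ[\lambda_i,\,i\in I]$, with $\deg\lambda_i=2$. We mark its objects by a subscript $S$. Any pair $(k,\lambda)$ makes $k$ an $S$-algebra, and $\Pi=\Pi_S\otimes_Sk$.
\end{itemize}
The component of degree $d$ of a graded module $Y$ is denoted by $Y[d]$.

Our graded $S$-modules will be bounded below, with components finitely generated over $\ZZ$. The \emph{reductions} of such a module $Y$ are the spaces $Y/(p,\lambda)Y$, for $p$ prime. If they all vanish then $Y=0$; we refer to this as Nakayama's lemma. We also need the following standard consequence.

\begin{lemma}\label{nak}
Let $E'\to E\to E''$ be a complex of graded free $S$-modules whose reductions are all exact. Then it is exact after tensoring with any $S$-module.
\end{lemma}

\begin{proof}
Modulo $\lambda$, the complex is a direct sum of complexes $\ZZ$ and $\ZZ\xrightarrow{n}\ZZ$. By assumption, the summands that meet $E$ have the form $\ZZ\xrightarrow{\pm1}\ZZ$. So there are homogeneous maps $s$ with $sd+ds\equiv1$ on $E$ modulo $\lambda$. The operator $1-sd-ds$ is locally nilpotent, and remains so after tensoring. It sends each cycle to a homologous cycle, so each cycle is a boundary.
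\end{proof}

\subsection{The extended quiver}

Let $\widetilde Q$ be the extended Dynkin quiver, $0$ its extending vertex, and $\delta$ its minimal imaginary root. Set $\lambda_0=-\sum_{i\in I}\delta_i\lambda_i$, and let $\tP$ be the resulting deformed preprojective algebra of $\widetilde Q$. Put
$$
C=e_0\tP e_0,\qquad M=\tP e_0,\qquad M'=e_0\tP,\qquad \cJ=\tP e_0\tP .
$$
Thus $\Pi=\tP/\cJ$. Let $R$ be the $k$-span of the vertex idempotents of $\widetilde Q$, and $V$ the $k$-span of the arrows of its double. There is a standard self-dual complex of bimodules
\begin{equation}\label{koszul}
0\to\tP\otimes_R\tP\to\tP\otimes_RV\otimes_R\tP\to\tP\otimes_R\tP\to\tP\to0,
\end{equation}
whose three projective terms correspond to the relations, the arrows and the vertices. We use the following known facts.

\smallskip
(a) Let $k$ be a field and $\lambda=0$. Then $\Pi$ vanishes in degrees $>h-2$ \cite{BBK}. Unless the characteristic is a bad prime, the $e_i$ span $\Pi/[\Pi,\Pi]$ \cite[Section 4]{MOV}.

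(b) Let $k$ be a field and $\lambda=0$. Then (\ref{koszul}) is exact, and the Hilbert series of $\tP$ does not depend on $k$ \cite{EE,CBK}.

(c) Let $k$ be an algebraically closed field and $\lambda=0$. Then the algebra $C$ has three generators. See \cite[Proposition 8.4]{GL}, where $C$ appears as the anticanonical ring of a weighted projective line, and also the computations over $\ZZ$ in \cite{Sch}.

(d) Let $k=\CC$. For every $\lambda$, the algebra $C$ is commutative, and the associated graded algebra of $\tP$ for the path length filtration is the algebra $\tP$ at $\lambda=0$. At $\lambda=0$, the algebra $C$ is the coordinate ring of the Kleinian singularity, and $e_iM$ is a $C$-module of rank $\delta_i$ \cite{CBH}.

\smallskip
The Kleinian singularity has one relation, of degree $2h$, and generators of the following degrees:
$$
\begin{array}{c|ccccc}
&A_r&D_r&E_6&E_7&E_8\\ \hline
d_1,d_2,d_3&2,h,h&4,h-2,h&6,8,12&8,12,18&12,20,30
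\end{array}
$$
These satisfy the classical identities
\begin{equation}\label{classical}
d_1+d_2+d_3=2h+2,\qquad
\prod_{j=1}^3\frac{1-t^{2h-d_j}}{1-t^{d_j}}=\sum_{i=1}^rt^{2m_i-2}.
\end{equation}

\subsection{The polynomial $F$}

We write $k[x]=k[x_1,x_2,x_3]$, with $\deg x_j=d_j$.

\begin{proposition}\label{hyper}
The $S$-module $\tP_S$ is free, and (\ref{koszul}) is exact for all $(k,\lambda)$. There is a homogeneous polynomial $F\in S[x]$ of degree $2h$ such that $C_S\cong S[x]/(F)$.
\end{proposition}

\begin{proof}
By (b), the components of $\tP_S/(\lambda)$ are free abelian groups. Lift a homogeneous basis to integer combinations of paths. The lifts span $\tP_S$ over $S$. By (d) they are linearly independent at every $\lambda\in\CC^I$, so they form a basis. Exactness of (\ref{koszul}) now follows from (b) and Lemma \ref{nak}. The algebra $C_S$ is free over $S$ and has commutative complex fibers, so it is commutative.

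Let $\mathfrak m$ be the positive part of $C_S/(\lambda)$. The graded abelian group $\mathfrak m/\mathfrak m^2$ has rank $3$ by (d), and has dimension at most $3$ modulo every prime by (c). So it is free of rank $3$, and we get a graded surjection $S[x]\to C_S$. Its kernel is a direct summand over $S$, whose reductions have Hilbert series $t^{2h}/\prod(1-t^{d_j})$. Let $F$ generate the lowest component of the kernel. Every reduction of $F$ is nonzero, and hence generates the reduction of the kernel, by comparison of Hilbert series. Now apply Nakayama's lemma.
\end{proof}

We fix such a presentation. For all $(k,\lambda)$, it follows that $C=k[x]/(F)$ and that $F$ is not a zero divisor in $k[x]$.

\begin{proposition}\label{endo}
For all $(k,\lambda)$ the following hold.

(i) There are $n\times n$ matrices $\varphi,\psi$ over $k[x]$ with $\varphi\psi=\psi\varphi=F$ and $M\cong\coker\varphi$.

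(ii) The natural map $\tP\to\End_C(M)$ is an isomorphism.
\end{proposition}

\begin{proof}
Suppose first that $k=\FF_p$ and $\lambda=0$. By (a), every path of length $h-1$ lies in $\cJ$. Hence $M$ is generated over $C$ in degrees $\le h-1$.

The self-duality of (\ref{koszul}) gives
\begin{equation}\label{grade}
\Hom_{\tP}(X,\tP)=\Ext^1_{\tP}(X,\tP)=0
\end{equation}
for the simple right modules $X$ at the vertices. So (\ref{grade}) holds for all finite dimensional nilpotent modules, and the Hom vanishes for all $\Pi$-modules. The multiplication map $M\otimes_CM'\to\tP$ has cokernel $\Pi$, and its kernel is killed by $e_0$ on the right. Thus $\Hom_{\tP}(-,\tP)$ turns it into an isomorphism, which is the map in (ii).

In particular $C$ maps to the center of $\tP$, and $\tP$ is finite over $C$. By (\ref{grade}), $\tP$ has no nonzero finite dimensional graded submodule. So some homogeneous $c\in C$ of positive degree acts injectively on it. By (\ref{grade}) again, $\tP/c\tP$ has no such submodule either. Hence $\tP$ and its summand $M$ have depth $2$, and $M$ has projective dimension $1$ over $\FF_p[x]$.

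Now let $k=S$. By Nakayama's lemma, $M_S$ is finite over $S[x]$. Since it is free over $S$, the above gives $\Tor_2^{S[x]}(M_S,\FF_p)=0$ for all $p$. So $M_S$ has a graded free resolution of length one over $S[x]$. As $FM_S=0$, this gives (i) for $S$, and hence for all $k$. Assertion (ii) says that the complex
$$
0\to\tP\to M^n\xrightarrow{\varphi^t}M^n
$$
is exact. This follows from the case of $\FF_p$ by Lemma \ref{nak}.
\end{proof}

Under (ii), $e_0$ is the projection of $M$ onto its summand $C$. Hence $M'=\Hom_C(M,C)$, and $\cJ$ consists of the endomorphisms that factor through a free module. So $\Pi$ is the stable endomorphism algebra of $M$. Also, the center of $\tP$ is $C$, since a central element $c$ acts on $M$ as $e_0c\in C$ does. Finally, by (i), the two-periodic complex of free $C$-modules with differentials $\varphi,\psi$ is exact, and so is its dual \cite{Ei}.

\subsection{The algebra $T$}

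Write $\partial_j=\partial/\partial x_j$ and set
$$
T=k[x]/(F,\partial_1F,\partial_2F,\partial_3F).
$$
Let $\Omega=\Omega^1_{C/k}$ be the module of K\"ahler differentials. It is the cokernel of the map $dF:C\to C^3$.

\begin{proposition}\label{tjurina}
For all $(k,\lambda)$ the following hold.

(i) The map from $C$, the center of $\tP$, to $Z$ induces a homomorphism $\pi:T\to Z$.

(ii) $\Pi$ and $T$ are finite $k$-modules killed by a power of $\Delta$.

(iii) The map $dF$ is injective, and $\Omega$ is flat over $k$.

(iv) There is a $C$-linear map $\tr:\tP/[\tP,\tP]\to C$ with $\tr(e_i)=\delta_i$ for all vertices $i$ of $\widetilde Q$. It comes by base change from a map of degree $0$ over $S$.
\end{proposition}

\begin{proof}
It suffices to treat $k=S$.

(i) We have $\partial_jF=(\partial_j\varphi)\psi+\varphi\,\partial_j\psi$. So multiplication by $\partial_jF$ on $M$ factors through the map $\psi:M\to C^n$.

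(ii) The module $\Pi_S$ is finite by (a). Suppose that its fiber over a field is nonzero, and let $X$ be a nonzero finite dimensional module over this fiber. As in \cite{CB}, let $q$ be the projection of $X$, viewed as a representation of $Q$, onto an indecomposable summand. This summand has some dimension vector $\alpha\in\Phi$. Then $\alpha(\lambda)$ is the trace of $q\sum[a,a^*]$, which is zero because $q$ commutes with the arrows of $Q$. Hence a power of $\Delta$ kills $\Pi_S$.

Next take a geometric point of $\Spec C_S$ outside the support of $\Pi_S$, and view it as a closed point of its geometric fiber over $S$. Near this point $M$ is free, so $\tP$ is a matrix algebra over $C$. By (\ref{koszul}) the local ring of the fiber has finite global dimension, so some $\partial_jF$ does not vanish at the point. Therefore $\ker\pi$ is a nilpotent ideal of $T_S$. The assertions for $T_S$ now follow from those for $\Pi_S$.

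(iii) After reduction, the kernel of $dF$ is an ideal of $\FF_p[x]/(F)$ which is a module over the finite dimensional algebra $T$. So it is zero. By Lemma \ref{nak}, $dF$ stays injective after tensoring with any $S$-module.

(iv) Let $U\subset\Spec C_S$ be the complement of the support of $\Pi_S$. The ring $C_S$ is flat over $S$, its fibers are Cohen--Macaulay surfaces, and the support is finite over $S$. Hence the ring of functions on $U$ is $C_S$; in particular $U$ is connected. On $U$ the module $M$ is a vector bundle, and we let $\tr$ be the usual trace. The rank of $e_iM$ is constant on $U$, and equals $\delta_i$ by (d).
\end{proof}

Regularity of $\lambda$ enters through the next lemma.

\begin{lemma}\label{rigid}
If $\lambda$ is regular, then $\Ext^1_C(M,M)=0$, and multiplication gives an isomorphism $M\otimes_CM'\cong\cJ$.
\end{lemma}

\begin{proof}
Let $s$ be a power of $\Delta$ which kills $\Pi$. Then $s$ kills $\Ext^1_C(M,M)$, and acts injectively on $M$. Proposition \ref{endo}(ii), for the rings $k$ and $k/(s)$, shows that $\End_C(M)\to\Hom_C(M,M/sM)$ is onto. So $s$ also acts injectively on $\Ext^1_C(M,M)$, and this module is zero.

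Let $\varphi^t,\psi^t$ act on $M^n$. Then $M\otimes_CM'=\coker\varphi^t$ and $\End_C(M)=\ker\varphi^t$, and the natural map between them is induced by $\psi^t$. Its kernel is $\ker\psi^t/\im\varphi^t=\Ext^1_C(M,M)$.
\end{proof}

\section{The main theorem}

\begin{theorem}\label{main}
Let $k$ be any commutative ring, and let $\lambda\in k^I$ be regular.

(i) There is an exact sequence of $T$-modules
$$
0\to\Pi/[\Pi,\Pi]\xrightarrow{\ \kappa\ }T\xrightarrow{\ \pi\ }Z\to0
$$
with $\kappa(e_i)=\partial F/\partial\lambda_i$. The image of $\kappa$ is an ideal of square zero. The sequence is obtained from the one for $S$ by base change.

(ii) If the bad primes are invertible in $k$, then
$$
Z\cong k[x_1,x_2,x_3]\Big/\Big(F,\ \frac{\partial F}{\partial x_1},\ \frac{\partial F}{\partial x_2},\ \frac{\partial F}{\partial x_3},\ \frac{\partial F}{\partial\lambda_i}\ (i\in I)\Big).
$$

(iii) Let $\Pi=A^\mu$, for any field $K$ and any regular $\mu$. Then $T$ is a complete intersection of dimension $2N$ over $K$, with socle $T[4h-6]$. The maps $\pi$ and $\kappa$ give isomorphisms
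$$
T/T_{\ge2h-2}\cong Z,\qquad A/[A,A]\cong T_{\ge2h-2}.
$$
The first is an isomorphism of graded algebras, and the second raises degrees by $2h-2$. If $\Res:T\to T[4h-6]\cong K$ is the projection, then $\Tr=\Res\circ\kappa$ is a trace on $A$ for which the form $\Tr(ab)$ is nondegenerate.
\end{theorem}

The proof occupies the next four subsections, in which $\lambda$ is regular.

\subsection{Surjectivity of $\pi$}\label{onto}

For a $\tP$-bimodule $Y$, let $H_j(Y)$ be the Hochschild homology of $\tP$ over $k$ with coefficients in $Y$. By (\ref{koszul}) it is the homology of the complex
\begin{equation}\label{D}
Y^R\to(Y\otimes_RV)^R\to Y^R,
\end{equation}
placed in degrees $2,1,0$. Here $Y^R=\bigoplus e_iYe_i$, and the differentials are
$$
y\mapsto\sum_{a\in\widetilde Q}\big([y,a]\otimes a^*-[y,a^*]\otimes a\big),\qquad y\otimes b\mapsto[y,b].
$$
For $Y=A$ this is the complex of \cite[Section 3.3]{ELR}. By self-duality, $H_j(Y)$ is also the Hochschild cohomology in degree $2-j$. In particular
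$$
H_2(\tP)=C,\qquad H_2(\Pi)=Z,\qquad H_0(Y)=Y/[\tP,Y].
$$

\begin{lemma}\label{omega}
There are isomorphisms of $C$-modules $H_0(\cJ)\cong C$ and $H_1(\cJ)\cong\Omega$.
\end{lemma}

\begin{proof}
For a $C$-bimodule $X$ put $G(X)=M\otimes_CX\otimes_CM'$. The functor $G$ is right exact. Since $M'\otimes_{\tP}M=C$, we have $H_0(G(X))=X/[C,X]$. By Lemma \ref{rigid}, $G(C)=\cJ$. This gives the first isomorphism.

Let $\mathfrak d$ be the kernel of $C\otimes_kC\to C$, and let $Y$ be the kernel of $G(C\otimes_kC)\to\cJ$. The bimodule $G(C\otimes_kC)=\tP e_0\otimes_ke_0\tP$ is projective, and its map to $\cJ$ is bijective on $H_0$. Hence $H_1(\cJ)=H_0(Y)$. The surjection $G(\mathfrak d)\to Y$ thus gives a surjection
$$
\Omega=\mathfrak d/\mathfrak d^2=H_0(G(\mathfrak d))\to H_1(\cJ).
$$
After inverting $\Delta$, the algebra $\Pi$ vanishes, so $M$ and $M'$ are projective over $C$ and $G$ is exact. Hence the kernel of this surjection is torsion. It is zero, because $\Omega$ is flat over $k$.
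\end{proof}

The sequence $0\to\cJ\to\tP\to\Pi\to0$ now gives an exact sequence
\begin{equation}\label{long}
C\to Z\to\Omega\to H_1(\tP)\to H_1(\Pi)\to C\to H_0(\tP).
\end{equation}
The module $Z$ is torsion and $\Omega$ is torsion free. So the second arrow is zero, and $\pi$ is onto.

\subsection{The map $\kappa$}

Let $k'=k[\eps]/(\eps^2)$. By a deformation we mean a flat deformation over $k'$. Since $\tP$ and $C$ are free over $k$, their deformations are classified by the Hochschild cohomology groups $HH^2(\tP)$ and $HH^2(C)$. We recall the standard descriptions of three $C$-linear maps.

First, (\ref{koszul}) identifies $HH^2(\tP)$ with $\tP/[\tP,\tP]$. The class of a deformation is found by lifting the vertices and arrows and evaluating the defining relation. Thus the class of $u\in\tP^R$ corresponds to the $k'$-algebra $\tP_u$ with relation
$$
\sum_{a\in\widetilde Q}[a,a^*]=\sum_i\lambda_ie_i+\eps u .
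$$

Second, restricting cochains to $C$ and multiplying their values by $e_0$ on both sides gives a map $\res:HH^2(\tP)\to HH^2(C)$. It sends a deformation $E$ to $\hat eE\hat e$, where $\hat e$ is an idempotent lifting $e_0$.

Third, the map $g\mapsto k'[x]/(F+\eps g)$ identifies $T$ with the submodule of $HH^2(C)$ formed by the commutative deformations. This submodule contains every torsion class. Indeed, coboundaries are symmetric, so a cocycle with torsion class has torsion antisymmetric part; this part vanishes because $C$ is free over $k$.

Since $\cJ\subset Ce_0+[\tP,\tP]$ and $\tr(e_0)=1$, the formula $\sigma(u)=u-\tr(u)e_0$ defines a $C$-linear map
$$
\sigma:\Pi/[\Pi,\Pi]\to\tP/[\tP,\tP].
$$
It is a section of the natural projection, and its image is $\ker(\tr)$. This image is torsion, because $\Pi$ is. So we may define
$$
\kappa=\res\circ\,\sigma:\Pi/[\Pi,\Pi]\to T.
$$
Concretely, $\kappa(u)$ is determined by an isomorphism of deformations
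\begin{equation}\label{kappa}
e_0\tP_{\sigma(u)}e_0\cong k'[x]/(F+\eps\kappa(u)).
\end{equation}

The map $\kappa$ is $C$-linear, and (\ref{kappa}) shows that it commutes with base change from $S$. For $u=e_i$ we have $\sigma(u)=e_i-\delta_ie_0$. So $\tP_{\sigma(u)}$ is obtained by replacing $\lambda_i$ with $\lambda_i+\eps$, and $\kappa(e_i)=\partial F/\partial\lambda_i$. In the graded cases, let $u$ have degree $d$. Then $\tP_{\sigma(u)}$ is graded with $\deg\eps=2-d$, so $\kappa(u)$ has degree $d+2h-2$.

\subsection{Exactness}

\begin{lemma}\label{inj}
The map $\res$ is injective. Hence so is $\kappa$.
\end{lemma}

\begin{proof}
Let $E$ be a deformation of $\tP$, and put $\hat C=\hat eE\hat e$ and $\hat M=E\hat e$. The exact sequence $0\to\tP\to E\to\tP\to0$ maps to the exact sequence
$$
0\to\End_C(M)\to\End_{\hat C}(\hat M)\to\End_C(M).
$$
By Proposition \ref{endo}(ii), it follows that $E=\End_{\hat C}(\hat M)$.

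Suppose that $\hat C$ is the trivial deformation $C\otimes_kk'$. Then $0\to M\to\hat M\to M\to0$ is a sequence of $C$-modules, and it splits by Lemma \ref{rigid}. So $\hat M\cong M\otimes_kk'$, and $E$ is trivial.
\end{proof}

\begin{lemma}\label{middle}
$\ker\pi=\im\kappa$.
\end{lemma}

\begin{proof}
Let $g\in k[x]$ and $\hat C=k'[x]/(F+\eps g)$. We claim that $M$ deforms to a $\hat C$-module if and only if $\pi(g)=0$.

Since $\varphi$ is injective over $k[x]$, the deformations of $M$ as a $k[x]$-module are the cokernels of the matrices $\varphi+\eps\varphi'$. Such a cokernel is killed by $F+\eps g$ if and only if $(\varphi+\eps\varphi')(\psi+\eps\psi')=F+\eps g$ for some $\psi'$, that is,
$$
g=\varphi'\psi+\varphi\psi'.
$$
This equation has a solution $(\varphi',\psi')$ if and only if multiplication by $g$ on $M$ factors through $\psi:M\to C^n$. Every map from $M$ to a free module factors through $\psi$, since the dual of the periodic complex is exact. This proves the claim.

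If $g=\kappa(u)$, then $\tP_{\sigma(u)}e_0$ is a deformation of $M$ over $\hat C$. So $\pi(g)=0$.

Conversely, let $\pi(g)=0$, and let $\hat M$ be a deformation of $M$ over $\hat C$. We have $\Ext^1_{\hat C}(\hat M,M)=\Ext^1_C(M,M)=0$, so every endomorphism of $M$ lifts to $\hat M$. Thus $E=\End_{\hat C}(\hat M)$ is a deformation of $\tP$. The module $\hat e\hat M$ deforms $C$, so it is isomorphic to $\hat C$, and $\hat eE\hat e\cong\hat C$. Hence $g=\res(v)$, where $v$ is the class of $E$. As $T$ is torsion and $\res$ is injective, $v$ is torsion. Then $\tr(v)=0$, and $v$ lies in the image of $\sigma$.
\end{proof}

So the sequence in (i) is exact. By $T$-linearity,
$$
\kappa(u)\kappa(v)=\kappa\big(\pi(\kappa(u))\,v\big)=0 .
$$
The trace space, $T$ and $\kappa$ commute with base change from $S$, and hence so does $Z=\coker\kappa$. This proves (i).

By (a) and Nakayama's lemma, the $e_i$ span $\Pi_S/[\Pi_S,\Pi_S]$ over $S$ once the bad primes are inverted. So (ii) follows from (i).

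\subsection{The central extension}

Let $k=K[z]$ and $\lambda=z\mu$. By Proposition \ref{tjurina}(ii), $T$ is finite dimensional. It has four generators and four relations, so it is a complete intersection. By (\ref{classical}) its socle has degree $4h-6$, and its Hilbert series is
\begin{equation}\label{hilb}
\frac{1-t^{2h}}{1-t^2}\sum_{i=1}^rt^{2m_i-2}.
\end{equation}
So $\dim T=hr=2N$. The $i$-th term of (\ref{hilb}) contributes $m_i$ monomials of degree at least $2h-2$, so $\dim T_{\ge2h-2}=N$.

The algebra $A$ is symmetric, by the following well known argument (see \cite{BIKR}). The hypersurface $C$ has dimension $3$ and is smooth away from the origin, and $M$ is a maximal Cohen--Macaulay module. Auslander's duality theorem \cite{Au} says that the stable category of such modules over the completion of $C$ has Serre functor $[2]$. For a hypersurface this functor is the identity \cite{Ei}. Hence $A^*\cong A$ as bimodules.

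Consequently $(A/[A,A])^*$ is a free $Z$-module of rank one, whose generators are the nondegenerate traces. In particular $\dim Z=\dim A/[A,A]$, and both numbers equal $N$ by (i). The image of $\kappa$ lies in $T_{\ge2h-2}$ for degree reasons, so it equals $T_{\ge2h-2}$.

Finally, $\Res$ generates the $T$-module $T^*$, and $\kappa^*:T^*\to(A/[A,A])^*$ is onto. So $\Res\circ\kappa$ is a generator, that is, a nondegenerate trace. This completes the proof of Theorem \ref{main}.

In particular we recover \cite[Theorem 3.1]{ELR}.

\begin{corollary}
For any field $K$ and any regular $\mu$, the Hilbert series of $A/[A,A]$ is $\sum_i(1-t^{2m_i})/(1-t^2)$. If the characteristic is not a bad prime, the Jordan blocks of $z$ on $A/[A,A]$ and on $Z$ have sizes $m_1,\dots,m_r$.
\end{corollary}

\begin{proof}
The first statement follows from (\ref{hilb}). Under the assumption of the second, (a) shows that the $K[z]$-module $A/[A,A]$ is generated in degree $0$. So it is determined by its Hilbert series, and $Z$ is its dual.
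\end{proof}

{\bf Remark.} Regularity cannot be dropped from Theorem \ref{main}. In type $D_4$, over a field and with $\lambda=0$, the top component $\Pi[4]$ is central and has dimension $4$, whereas $\dim T[4]=2$. We do not describe $Z$ for nonregular $\lambda$.

\section{Corner algebras}

\subsection{The result}

Let $J$ be a proper subset of $I$. Put $e=\sum_{i\in I\setminus J}e_i$ and $B=e\Pi e$, and let $\Phi^J$ be the set of positive roots not supported on $J$.

We use one more known fact \cite[Section 3.2]{ER}. The element $\Delta$ kills $\Pi_S\otimes\CC$, and at a general complex point of the hyperplane $\alpha=0$ the algebra $\Pi$ is the full matrix algebra of a module of dimension vector $\alpha$. So the localization of $B_S$ at the prime $(\alpha)$ is a central simple algebra over the fraction field of $S/(\alpha)$ if $\alpha\in\Phi^J$, and is zero otherwise.

For $J=\emptyset$, this shows that each $x_j$ acts on the localization at $(\alpha)$ by a scalar $\xi_{\alpha,j}$. The scalar is integral over the polynomial ring $S/(\alpha)$, so it lies in $S/(\alpha)$. By Theorem \ref{main}(i), $\xi_\alpha=(\xi_{\alpha,1},\xi_{\alpha,2},\xi_{\alpha,3})$ is the unique singular point of the surface $F=0$ over the generic point of the hyperplane. Let
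$$
\mathfrak p_\alpha=(\alpha,\ x_1-\xi_{\alpha,1},\ x_2-\xi_{\alpha,2},\ x_3-\xi_{\alpha,3})\subset S[x]
$$
be the corresponding prime ideal.

\begin{theorem}\label{corner}
(i) The center of $B_S$ is $S[x]/\bigcap_{\alpha\in\Phi^J}\mathfrak p_\alpha$. In particular, $Z_S$ is the reduced ring of $T_S$, and $\kappa$ identifies $\Pi_S/[\Pi_S,\Pi_S]$ with the nilradical of $T_S$.

(ii) If $\alpha(\lambda)$ is not a zero divisor in $k$ for any $\alpha\in\Phi^J$, then $Z(B)=Z(B_S)\otimes_Sk$. In particular, $Z(B)$ is a quotient of $T$.
\end{theorem}

By (i), the support of $B_S$ is the union of the hyperplanes $\alpha=0$ with $\alpha\in\Phi^J$. So for $k=K[z]$ or $K[[z]]$, the hypothesis of (ii) holds exactly when $B$ is finite dimensional.

\subsection{Corners of the central extension}

In this subsection $\Pi=A=A^\mu$, with $K$ any field and $\mu$ regular.

\begin{lemma}\label{hone}
$H_1(A)=0$.
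\end{lemma}

\begin{proof}
The last arrow of (\ref{long}) is injective, being split by $\tr$. So we have an exact sequence of $C$-modules
$$
0\to\Omega\to H_1(\tP)\to H_1(A)\to0.
$$
The module $H_1(A)$ is graded and finite dimensional. The ring $C$ has depth $3$ at the origin, so $\Omega$ has depth at least $2$ there by Proposition \ref{tjurina}(iii). Hence the sequence splits. On the other hand, $z$ acts injectively on $H_1(\tP)$, because $H_2(\tP)=C$ surjects onto $H_2(\tP/z\tP)=C/zC$. Thus $H_1(A)=0$.
\end{proof}

\begin{lemma}\label{tensor}
The multiplication map $Ae\otimes_BeA\to A$ is injective.
\end{lemma}

\begin{proof}
Adjoin to $k\overline Q$ a loop $\theta_i$ of homological degree $1$ at each vertex, and put $d\theta_i=e_i\sum[a,a^*]-\lambda_ie_i$. This gives a dg algebra $\Gamma$. We denote its homology by $\mathsf H_*$, so that $\mathsf H_0(\Gamma)=A$. Cutting a path at its first and last visit to $I\setminus J$ shows that $\Gamma e\Gamma=\Gamma e\otimes_{e\Gamma e}e\Gamma$. So we have an exact sequence
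\begin{equation}\label{dg}
\mathsf H_1(\Gamma)\to\mathsf H_1(\Gamma/\Gamma e\Gamma)\to Ae\otimes_BeA\to A.
\end{equation}
The quotient $\Gamma/\Gamma e\Gamma$ is the product of the analogous dg algebras for the components of $J$. It therefore suffices to prove that $\mathsf H_1(\Gamma)=0$ for every ADE quiver and every regular $\mu$.

Let $\tG$ be the dg algebra of $\widetilde Q$. By Lemma \ref{rigid} and the sequence (\ref{dg}) for $\tG$ and $e_0$, the map $\mathsf H_1(\tG)\to\mathsf H_1(\Gamma)$ is onto. So it suffices to show that $\mathsf H_1(\tG)=0$. Since $\tG$ is graded and free over $K[z]$, we may set $z=0$.

Then the nontrivial paths span a complex with subcomplex $\tG\otimes_RV$, and the quotient is $\tG$ shifted by one. This gives an exact sequence
$$
\mathsf H_1(\tG)\otimes_RV\to\mathsf H_1(\tG)\to\tP\to\tP\otimes_RV.
$$
The last arrow is injective, as one sees by applying $-\otimes_{\tP}R$ to (\ref{koszul}). So $\mathsf H_1(\tG)=\mathsf H_1(\tG)V$, and this vanishes for degree reasons.
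\end{proof}

The dual form of the next statement is proved over $\CC$ in \cite{Bi}, by deleting vertices and using the results of \cite{ELR}.

\begin{proposition}\label{restr}
The map $Z\to Z(B)$, $c\mapsto ec$, is onto.
\end{proposition}

\begin{proof}
The trace $\Tr$ is nondegenerate on $A$ and on $B$. So our map is the transpose of $B/[B,B]\to A/[A,A]$, and we must show that the latter is injective. By Lemma \ref{tensor}, $H_0(AeA)=B/[B,B]$. Hence the kernel is a quotient of $H_1(A/AeA)$. The complex (\ref{D}) for $A/AeA$ is the direct sum of the same complexes for the central extensions attached to the components of $J$. So $H_1(A/AeA)=0$ by Lemma \ref{hone}.
\end{proof}

\subsection{Proof of Theorem \ref{corner}}

For each prime $p$ choose a regular $\mu$ over $\overline{\FF}_p$, and let $k_p$ be the $S$-algebra $\overline{\FF}_p[z]$ with $\lambda=z\mu$. We use two remarks on a finite graded $S$-module $Y$.

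\smallskip
(1) \emph{If $\Tor_1^S(Y,k_p)=0$ for all $p$, then $Y$ has projective dimension at most $1$.} Let $\mathcal O$ be the ring of Witt vectors of $\overline{\FF}_p$. Then $k_p$ is the quotient of $\mathcal O[\lambda]$ by a regular sequence of length $r$, whose first Koszul homology on $\mathcal O\otimes Y$ vanishes. So $\mathcal O\otimes Y$ has depth at least $r$ at the ideal $(p,\lambda)$, which has height $r+1$. By the Auslander--Buchsbaum formula, $\Tor_2^S(Y,\FF_p)=0$ for all $p$.

(2) \emph{If $Y$ has projective dimension at most $1$, and is killed by an element of $S$ which is not a zero divisor in $k$, then $\Tor_1^S(Y,k)=0$.} Indeed, this Tor embeds in a projective $k$-module and is killed by that element.

\smallskip
By Lemma \ref{rigid}, the map $\cJ_S\otimes_Sk_p\to\tP_S\otimes_Sk_p$ is injective. So $\Tor_1^S(\Pi_S,k_p)=0$. The same holds for the direct summand $B_S$, which therefore has projective dimension at most $1$. Its associated primes then have height one and contain $\Delta$. So they are the ideals $(\alpha)$ with $\alpha\in\Phi^J$. Consequently $B_S$ embeds in the product of its localizations at these primes, and is killed by a power of $\prod_{\alpha\in\Phi^J}\alpha$.

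Choose homogeneous generators $b_1,\dots,b_l$ of the $S$-module $B_S$. Let $Y$ be the cokernel of $C_S\to B_S$. Commutators with $b_1,\dots,b_l$ define a map $\gamma:Y\to B_S^l$, which is graded after suitable shifts. Let $Y'$ be its image and $W$ its cokernel.

By Theorem \ref{main} and Proposition \ref{restr}, $\gamma\otimes k_p$ is injective. So $Y\otimes k_p\to Y'\otimes k_p$ is bijective, and $Y'\otimes k_p\to B_S^l\otimes k_p$ is injective. The latter gives $\Tor_1^S(W,k_p)=0$. By (1), $W$ has projective dimension at most $1$, and hence so does $Y'$. By (2), $\Tor_1^S(Y',k_p)=0$. It follows that $(\ker\gamma)\otimes k_p=0$ for all $p$, and so $\ker\gamma=0$.

Thus $Z(B_S)$ is the image of $S[x]$ in $B_S$. The kernel of the map from $S[x]$ to the localization of $B_S$ at $(\alpha)$ is $\mathfrak p_\alpha$, for $\alpha\in\Phi^J$. This proves the first assertion of (i). The second follows by taking $J=\emptyset$, since $\ker\pi$ has square zero.

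For (ii), consider the exact sequences
$$
0\to Z(B_S)\to B_S\to Y'\to0,\qquad 0\to Y'\to B_S^l\to W\to0.
$$
By (2), both stay exact after tensoring with $k$. So $Z(B_S)\otimes_Sk$ is the kernel of the commutator map $B\to B^l$, which is $Z(B)$. Theorem \ref{corner} is proved.

\section{Relation to simple singularities}

\subsection{Type $A$}

Orient $\widetilde Q$ cyclically. As generators of $C$ we can take a closed path $x=x_1$ of length two and the two cycles $x_2,x_3$ of length $h$. Putting $t_j=\lambda_1+\dots+\lambda_j$, we get
$$
F=x_2x_3-\prod_{j=0}^r(x+t_j).
$$
So for regular $\lambda$ over any ring, Theorem \ref{main}(ii) gives
$$
Z\cong k[x]\Big/\Big(\prod_{l\ne j}(x+t_l):\ 0\le j\le r\Big).
$$
For the central extension, part (iii) gives $Z\cong K[x,z]/(x,z)^r$, whatever the regular weight $\mu$.

\subsection{Types $D$ and $E$}

Let $Q$ be of type $D$ or $E$, let $\operatorname{char}K\ne2$, and let $\lambda=z\mu$. Here $4\le d_1\le d_2<d_3=h$. The monomial $x_3^2$ occurs in $F$, since otherwise the surface over $z=0$ would be singular along the $x_3$-axis. After completing the square and rescaling $F$, we have $F=x_3^2+g(x_1,x_2,z)$.

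\begin{corollary}\label{DE}
The algebra $Z$ is the quotient of $K[x_1,x_2,z]$ by $\partial_1g$, $\partial_2g$, and all monomials of degree greater than $2h-4$. Two such centers are isomorphic as graded $K[z]$-algebras if and only if the corresponding ideals $(\partial_1g,\partial_2g)$ differ by a graded $K[z]$-automorphism of $K[x_1,x_2,z]$.
\end{corollary}

\begin{proof}
The presentation is Theorem \ref{main}(iii). All its relations have degree greater than $d_2$, so an isomorphism of centers lifts to an automorphism of the polynomial ring. The polynomials $\partial_jg$ have degree at most $2h-4$, so this automorphism carries one ideal to the other. The converse is clear.
\end{proof}

In other words, $Z$ records exactly the scheme of critical points of the plane polynomial $g(x_1,x_2,1)$, up to weighted affine transformations.

{\bf Example.} In type $D_4$ over $\CC$, infinitely many nonisomorphic graded $\CC[z]$-algebras occur as centers. To see this, change coordinates over $\CC[\lambda]$ so that
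$$
F=x_3^2+x_1^3+x_2^3+ax_1x_2+bx_1+cx_2+d,\qquad a,b,c,d\in\CC[\lambda].
$$
This does not affect the classes of the $\partial F/\partial\lambda_i$ in $T$. By Theorem \ref{main} they form a basis of $T[10]$. Hence the map $\mu\mapsto(a,b,c,d)$ has invertible differential at every regular $\mu$, and so has dense image.

For general $(a,b,c,d)$ there are four critical points, satisfying one affine relation. By Corollary \ref{DE} the coefficients of this relation, up to order and scale, are invariants of $Z$. They are $(1,1,1,-3)$ for $x_1^3+x_2^3-3x_1x_2$, and $(1,1,-1,-1)$ for $x_1^3+x_2^3-3x_1-3x_2$. So they are nonconstant, and take infinitely many values on any dense open set.

\subsection{Contraction algebras}

Let $A_{\rm con}$ be the contraction algebra of a flopping contraction of an irreducible curve in a smooth complex threefold. We use the following description from \cite{KP} (Theorem A(1) and the outline of the proof of Theorem B). There are an ADE quiver, a set $J$ omitting one vertex, and an algebra over $\mathfrak h/W_J$ whose pullback to $\mathfrak h=\CC^I$ is $B_S\otimes\CC$, where $W_J$ is the Weyl group of $J$. The finite dimensional algebra $A_{\rm con}$ is the pullback of this algebra along an arc $\Spec\CC[[w]]\to\mathfrak h/W_J$ through the origin.

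\begin{corollary}
The algebra $Z(A_{\rm con})/(w)$ is a quotient of the Tjurina algebra of the corresponding Kleinian singularity. In particular, $Z(A_{\rm con})$ is generated by three elements.
\end{corollary}

\begin{proof}
The arc lifts to $\mathfrak h$ over a finite extension $k=\CC[[s]]$ of $\CC[[w]]$. Then $A_{\rm con}\otimes_{\CC[[w]]}k$ is a finite dimensional corner $B$, so Theorem \ref{corner}(ii) applies. By flatness, $Z(A_{\rm con})/(w)=Z(B)/(s)$. This is a quotient of the Tjurina algebra $T/(s)$, which has at most two generators.
\end{proof}

Three generators are needed for the Laufer flop, by the computation in \cite[Proposition D]{KP}.

\end{document}
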